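\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\um}{\underline{\mu}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Deformation space of a Schubert variety in the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex simple group of adjoint type, let $\mu=\sum m_i\varpi_i$ be a nonzero dominant coweight, and let $X(\mu)$ be the corresponding Schubert variety in the affine Grassmannian of $G$.

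We determine all deformations of $X(\mu)$ as an abstract variety. They are unobstructed, the deformation space has dimension $\sum m_i-1$, and the semiuniversal family is the Beilinson--Drinfeld family modulo translations. Thus the small deformations of $X(\mu)$ are exactly the products $X(\nu_1)\times\cdots\times X(\nu_l)$ with $\nu_1+\cdots+\nu_l=\mu$, and $X(\mu)$ is rigid if and only if $\mu$ is fundamental. The same description holds for every convolution variety, in all Lie types (see Theorem \ref{main}).
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simple adjoint group over $\C$ of rank $n$. Choose a maximal torus $T$ and a Borel subgroup containing it. We write $\g$ and $\mathfrak h$ for the Lie algebras of $G$ and $T$, $R$ for the root system, $\alpha_1,\ldots,\alpha_n$ for the simple roots, $\theta$ for the highest root, and $2\rho$ for the sum of the positive roots. The fundamental coweights are $\varpi_1,\ldots,\varpi_n$. Put $O=\C[[t]]$, $K=\C((t))$, $\g_O=\g\otimes O$ and $\g_K=\g\otimes K$.

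Let $\Gr=G(K)/G(O)$ be the affine Grassmannian. A dominant coweight $\mu$ defines a point $t^\mu\in \Gr$. Its $G(O)$-orbit is denoted by $\Gr_\mu$, and the closure of this orbit is the Schubert variety $X(\mu)$. To a sequence $\um=(\mu_1,\ldots,\mu_k)$ of nonzero dominant coweights one attaches the convolution variety
$$X(\um)=\{(g_1G(O),\ldots,g_kG(O)) : g_{j-1}^{-1}g_jG(O)\in X(\mu_j)\ \text{for all } j\},\qquad g_0=1 .$$
These are the analogues for $\Gr$ of the Bott--Samelson--Demazure--Hansen (BSDH) varieties. They are singular unless every $\mu_j$ is minuscule.

Bott \cite{Bott} proved that flag varieties have no small deformations. Chary, Kannan and Parameswaran \cite[Proposition 3.1]{CKP} proved that the BSDH variety of a reduced word in a finite Weyl group has unobstructed deformations, and that it is rigid in the simply laced case. In $\Gr$ rigidity fails for a well known reason. The fusion construction of Beilinson and Drinfeld \cite{BD}, on which the geometric Satake equivalence \cite{MV} rests, deforms $X(\lambda+\nu)$ to $X(\lambda)\times X(\nu)$. Flat families of this kind were studied in \cite{FF,PR,Zhu1,DFF}. One is led to ask whether $X(\mu)$ has other deformations, and whether its deformations are unobstructed. The second question has no formal answer, since even smooth toric varieties \cite{IT} and K-stable Fano varieties \cite{PV} can be obstructed. We answer both questions.

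Some notation is needed to state the answer. For $\mu=\sum m_i\varpi_i$, put $r(\mu)=\sum m_i$. Let $S_\mu$ be the affine space of tuples $(f_1,\ldots,f_n)$, where $f_i\in\C[t]$ is monic of degree $m_i$. Put
$$|\um|=\sum_j\mu_j,\qquad r(\um)=r(|\um|),\qquad S_{\um}=\prod_jS_{\mu_j}.$$
The origin $0\in S_{\um}$ is the point at which all the polynomials are powers of $t$. Let $S^0_{\um}$ be the hyperplane on which the sum of all roots of all the polynomials is zero. Over $S_{\um}$ there is the Beilinson--Drinfeld family $\cX_{\um}$, whose fibre at $0$ is $X(\um)$.

We prove the following (see Theorem \ref{main} and Corollaries \ref{hilb}, \ref{cor1} and \ref{cor2}):
\begin{enumerate}
\item The restriction of $\cX_{\um}$ to the germ $(S^0_{\um},0)$ is the semiuniversal deformation of $X(\um)$. In particular, the deformation space is smooth of dimension $r(\um)-1$.
\item The small deformations of $X(\mu)$ are exactly the products $\prod X(\nu_a)$, where the $\nu_a$ are dominant and $\sum\nu_a=\mu$.
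\item $X(\mu)$ is rigid if and only if $\mu$ is fundamental. It is smoothable if and only if $\mu$ is a sum of minuscule fundamental coweights.
\item If all the $\mu_j$ are fundamental and $|\um|=\sum m_i\varpi_i$, then the deformation space of $X(\um)$ is a Galois cover of that of $X(|\um|)$ with group $\prod\mathfrak S_{m_i}$.
\item Every infinitesimal deformation of $X(\mu)$ inside $\Gr$ is a translate, by the loop group, of a unique Beilinson--Drinfeld deformation.
\end{enumerate}
So the fusion family, whose definition uses a curve and $G$-bundles on it, is determined near the origin by the abstract variety $X(\mu)$.

The closest analogue known to us is local. The transversal slices between Schubert varieties in $\Gr$ are symplectic singularities, and the Beilinson--Drinfeld Grassmannian provides Poisson deformations of them \cite{KWWY}. Here the varieties are projective, and no Poisson structure or group action is imposed on the deformations.

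Two ideas in the proof are borrowed. Following the weights of a homogeneous bundle along a BSDH tower is the method of \cite{Kan} and \cite[Section 4]{CKP}. Removing a subset of codimension four, and then treating Kleinian singularities and Hodge theory separately, is Namikawa's method for symplectic varieties \cite{Nam}. Our varieties are not symplectic. The part of the symplectic form is played by the residue pairing on $\g_K$, which relates the normal sheaf of $X(\mu)$ to its sheaf of $1$-forms.

Here is the plan of the article.

Section 2 collects the known results that we use, and introduces the normal sheaf of $X(\mu)$ in $\Gr$.

In Section 3, we show that the tangent bundle of $\Gr$ has no higher cohomology on $X(\mu)$ (see Proposition \ref{vanish}). Hence every first order deformation of $X(\mu)$ can be carried out inside $\Gr$.

Section 4 contains two estimates on the complement of the orbits of codimension at least four (see Proposition \ref{bound}). In Section 5, we recall the construction of the Beilinson--Drinfeld family.

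In Section 6, we combine these to compute the global sections of the normal sheaf as a $G(O)$-module (see Theorem \ref{normal}). The main results are deduced in Section 7.

\section{Preliminaries}

General references are \cite{Kum} and \cite{Zhu2}. The affine Grassmannian is a formally smooth ind-scheme. It is an increasing union of $G(O)$-stable projective schemes $\Gr^{(l)}$, and $G(K)\to\Gr$ is a $G(O)$-torsor that is locally trivial in the \'etale topology. We use the following standard facts.

\begin{theorem}\label{known}{\ }
\begin{enumerate}
\item $\Gr_\mu$ has dimension $\langle 2\rho,\mu\rangle$, and it is an affine space bundle over the flag variety $G\cdot t^\mu$. In particular, $b_2(\Gr_\mu)$ is the number of $i$ with $m_i>0$.
\item $X(\mu)$ is the union of the $\Gr_\nu$ for which $\nu$ is dominant and $\mu-\nu$ is a sum of simple coroots. If $\mu\neq0$, then $b_2(X(\mu))=1$.
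\item $X(\mu)$ is normal and Cohen--Macaulay, with rational singularities, and $H^j(X(\mu),\cO)=0$ for $j>0$.
\item $X(\um)$ is an iterated \'etale locally trivial fibration with fibres $X(\mu_j)$. The last projection $m:X(\um)\to\Gr$ is birational onto $X(|\um|)$. Hence $Rm_*\cO=\cO_{X(|\um|)}$.
\end{enumerate}
\end{theorem}

By (1) and (2), all orbits in $X(\mu)$ have even codimension. Those of codimension two are the $\Gr_{\mu-\alpha_i^\vee}$ with $m_i\geq2$. The next lemma is contained in \cite{MOV}, and its first part is due to Evens and Mirkovi\'c \cite{EM}.

\begin{lemma}\label{slice}{\ }
\begin{enumerate}
\item The smooth locus of $X(\mu)$ is $\Gr_\mu$.
\item Let $m_i\geq 2$ and $\nu=\mu-\alpha_i^\vee$. Near $t^\nu$, the variety $X(\mu)$ is $T$-equivariantly the product of $\Gr_\nu$ and the surface $xy+z^{m_i}=0$, where $x,y,z$ have weights $\alpha_i,-\alpha_i,0$.
\end{enumerate}
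\end{lemma}

The weights in (2) can be read off from the reduction to a Levi subgroup of semisimple rank one. It identifies the slice with the set of polynomial matrices $\left(\begin{smallmatrix}t-z&x\\ y&d(t)\end{smallmatrix}\right)$ of determinant $t^{m_i}$.

The cohomology of $G(O)$ below is rational cohomology of an affine group scheme.

\begin{lemma}\label{GL}
Let $V$ be a finite dimensional $G(O)$-module whose $T$-weights lie in $R\cup\{0\}$. Then $H^p(G(O),V)=0$ for $p\geq2$.
\end{lemma}
\begin{proof}
We may assume that $V$ is simple. It is then a $G$-module whose highest weight is $0$ or a dominant root. Since $G$ is reductive and the kernel of $G(O)\to G$ is pro-unipotent,
$$H^p(G(O),V)=\big(H^p(t\g[t],\C)\otimes V\big)^G,$$
where Lie algebra cohomology is computed with graded cochains. Normalize the Casimir operator of $\g$ to act by $1$ on $\g$. By the theorem of Garland and Lepowsky \cite{GL}, it acts by $d$ on the part of $H^p(t\g[t],\C)$ of degree $d$ in $t$. A nonzero $p$-cochain has $d\geq p$, whereas the Casimir operator acts on $V^*$ by a scalar at most $1$.
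\end{proof}

Let $\C[\epsilon]$ be the ring of dual numbers. For a variety $Y$, we denote by $T^1(Y)$ the vector space of isomorphism classes of flat deformations over $\C[\epsilon]$. The corresponding coherent sheaf is $\cT^1_Y$. If $Y$ is projective, it has a semiuniversal deformation over an analytic germ $\Def(Y)$ with tangent space $T^1(Y)$ \cite{Gra}. We call $Y$ rigid if $T^1(Y)=0$.

Let $b:Y\to\Gr$ be a morphism. Inside the sheaf $\mathfrak L=\g\otimes\cO_Y((t))$ we have two lattices,
$$\Lambda_0=\g\otimes\cO_Y[[t]],\qquad \Lambda=\operatorname{Ad}(g)\Lambda_0,$$
where $g$ is any local lift of $b$ to $G(K)$. For $d$ large, $t^d\Lambda_0\subset\Lambda\subset t^{-d}\Lambda_0$. The pull-back of the tangent bundle of $\Gr$ is
$$b^*T_{\Gr}=\mathfrak L/\Lambda .$$
It is the union of the vector bundles $t^{-d}\Lambda_0/\Lambda$, and it is the sheaf associated with the $G(O)$-module $\g_K/\g_O$.

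\begin{lemma}\label{extend}
If $H^1(Y,b^*T_\Gr)=0$, then $b$ extends to every deformation $Y_\epsilon$ of $Y$ over $\C[\epsilon]$.
\end{lemma}
\begin{proof}
By formal smoothness, extensions exist on affine open sets. They form a torsor under $b^*T_\Gr$.
\end{proof}

From now until Section 7, we fix $\mu=\sum m_i\varpi_i\neq0$ and write $X=X(\mu)$, $U=\Gr_\mu$ and $\cT=T_\Gr|_X$. Let $\mathcal I_l$ be the ideal of $X$ in $\Gr^{(l)}$. The \emph{normal sheaf} of $X$ is the increasing union
$$\cN=\bigcup_l\mathcal Hom(\mathcal I_l,\cO_X).$$
It is quasi-coherent and torsion free. Its global sections are the flat deformations of $X$ in $\Gr$ over $\C[\epsilon]$. There is an exact sequence
\begin{equation}\label{seq1}
0\longrightarrow T_X\longrightarrow\cT\longrightarrow\cN\longrightarrow\cT^1_X\longrightarrow0 .
\end{equation}
Indeed, an embedded deformation of an affine open set is abstractly trivial exactly when it comes from a section of $\cT$. The last map is onto by Lemma \ref{extend}.

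\section{Vanishing of the higher cohomology of $T_\Gr$ on $X(\mu)$}

We first study the vector bundle $\cG=\Lambda/t\Lambda$ on $X$. It is associated with the $G(O)$-module $\g$.

Define $c:R\cup\{0\}\to\{0,1,2\}$ by giving the value $0$ to the zero weight, $1$ to short roots and $2$ to long roots. If $G$ is simply laced, all roots count as short.

\begin{lemma}\label{weights}
Every $T$-weight $\beta$ of $H^j(X,\cG)$ lies in $R\cup\{0\}$ and satisfies $c(\beta)\leq 2-j$.
\end{lemma}
\begin{proof}
Let $I\subset G(O)$ be the Iwahori subgroup, and let $P_0,\ldots,P_n$ be the minimal parahoric subgroups containing it. Each $P_i/I$ is a projective line. The reductive quotient of $P_i$ has maximal torus $T$ and roots $\pm\alpha$, where $\alpha=\alpha_i$ for $i\geq1$ and $\alpha=\theta$ for $i=0$.

Say that a finite dimensional $I$-module has \emph{class} $\leq a$ if its weights $\beta$ lie in $R\cup\{0\}$ and satisfy $c(\beta)\leq a$. Consider the line bundle on $P_i/I$ defined by $\beta\in R\cup\{0\}$. The weights of its $H^0$ lie on the $\alpha$-string from $\beta$ to $s_\alpha\beta$. The weights of its $H^1$ lie on this string strictly between the two ends. All members of the string belong to $R\cup\{0\}$, and the interior members are strictly shorter than $\beta$. Filtering by characters, we see that if $V$ has class $\leq a$, then $H^p(P_i/I,V)$ has class $\leq a-p$.

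Take a BSDH resolution
$$\phi:Z=P_{i_1}\times^I\cdots\times^IP_{i_\ell}/I\longrightarrow X,\qquad [p_1,\ldots,p_\ell]\mapsto p_1\cdots p_\ell\, x_0,$$
where $x_0$ is the $I$-fixed point of $X$. The bundle $\phi^*\cG$ is associated with the $I$-module $\cG_{x_0}$, which has class $\leq 2$. Apply the Leray spectral sequence of $Z\to P_{i_1}/I$ and induction on $\ell$. It follows that $H^j(Z,\phi^*\cG)$ has class $\leq2-j$. This module is $H^j(X,\cG)$, since $X$ has rational singularities.
\end{proof}

When $G$ is simply laced, the same argument starts from class $\leq 1$ and already proves the next lemma. In general we also use the symmetry of a double coset under inversion.

\begin{lemma}\label{H2}
$H^j(X,\cG)=0$ for all $j\geq2$.
\end{lemma}
\begin{proof}
By Lemma \ref{weights}, only $j=2$ needs attention, and the only possible weight of $H^2(X,\cG)$ is $0$. Any simple $G(O)$-submodule of it is therefore trivial. So it suffices to prove that $H^2(X,\cG)^{G(O)}=0$.

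The preimage of $X$ in $G(K)$ is an affine scheme $\Spec A$. Two copies $G_l$ and $G_r$ of $G(O)$ act on it, on the left and on the right. It is a $G_r$-torsor over $X$. By inversion, it is also a $G_l$-torsor over $X(\mu^*)$, where $\mu^*$ is the dominant conjugate of $-\mu$. Let $G_l$ act trivially on $\g$, and let $G_r$ act through the adjoint representation. By descent,
$$H^q(G_r,A\otimes\g)=H^q(X,\cG),\qquad H^q(G_l,A\otimes\g)=H^q(X(\mu^*),\cO)\otimes\g .$$
The last group is $\g$ for $q=0$ and is zero otherwise. Comparing the two Hochschild--Serre spectral sequences for $G_l\times G_r$, we obtain
$$E_2^{p,q}=H^p\big(G(O),H^q(X,\cG)\big)\Longrightarrow H^{p+q}(G(O),\g).$$
By Lemmas \ref{GL} and \ref{weights}, $E_2^{p,q}=0$ for $p\geq2$. Hence $E_2^{0,2}$ is a quotient of $H^2(G(O),\g)$, which is zero by Lemma \ref{GL}.
\end{proof}

\begin{proposition}\label{vanish}
We have $H^j(X,\cT)=0$ for all $j\geq1$. More generally, $H^j(X(\um),m^*T_\Gr)=0$ for all $\um$ and all $j\geq 1$.
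\end{proposition}
\begin{proof}
For $d$ large, put $\cT_d=t^{-d}\Lambda_0/\Lambda$. Multiplication by $t^{2d}$ identifies $\cT_d$ with $t^d\Lambda_0/t^{2d}\Lambda$. So there is an exact sequence of vector bundles
$$0\longrightarrow\cT_d\longrightarrow\Lambda/t^{2d}\Lambda\longrightarrow t^{-d}\Lambda_0/t^d\Lambda_0\longrightarrow\cT_d\longrightarrow0 .$$
The second term is filtered by copies of $\cG$, so it has no cohomology in degrees $\geq2$. The third term is trivial, so it has no cohomology in degrees $\geq1$. Thus $H^j(X,\cT_d)$ injects into $H^{j+2}(X,\cT_d)$ for every $j\geq1$. Iterating beyond $\dim X$ gives $H^j(X,\cT_d)=0$. Now pass to the union over $d$. The second assertion follows from Theorem \ref{known}(4) and the projection formula.
\end{proof}

\section{Cohomology of the reflexive differentials on $X(\mu)$}

For a normal variety $Y$, let $\Omega^{[1]}_Y$ be the double dual of $\Omega^1_Y$, and let $Y_{\rm reg}$ be the smooth locus. The following lemma is in the spirit of Ohsawa's theorem \cite{Ohs}, which is used in \cite{Nam}. We give a direct proof.

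\begin{lemma}\label{hodge}
Let $Y$ be a normal Cohen--Macaulay projective variety. Let $Y'\subset Y$ be an open set with only quotient singularities, whose complement has codimension at least $4$. Then
$$\dim H^1(Y',\Omega^{[1]}_{Y})\leq b_2(Y_{\rm reg}).$$
\end{lemma}
\begin{proof}
We use induction on $\dim Y$. If $\dim Y\leq3$, then $Y'=Y$. By Steenbrink \cite[Theorem 1.12]{Ste}, $H^1(Y,\Omega_Y^{[1]})$ is a Hodge component of $H^2(Y,\C)$. Moreover $b_2(Y)=b_2(Y_{\rm reg})$, because $Y$ is a rational homology manifold whose singular locus has codimension at least two.

Suppose that $\dim Y\geq4$. Let $H$ be a general member of a sufficiently high multiple of an ample linear system, and put $H'=H\cap Y'$. Locally in the \'etale topology, $Y'$ is the quotient of a smooth variety by a finite group. By Bertini's theorem, $H$ pulls back to a smooth divisor in each of finitely many such charts covering $Y'$. The pair $(H,H')$ satisfies the hypotheses of the lemma, and $H_{\rm reg}=H\cap Y_{\rm reg}$. Taking invariants in the conormal sequences of the charts gives an exact sequence
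\begin{equation}\label{conormal}
0\longrightarrow\cO_{H'}(-H)\longrightarrow\Omega^{[1]}_Y|_{H'}\longrightarrow\Omega^{[1]}_{H'}\longrightarrow0 .
\end{equation}

Since $\Omega^{[1]}_Y$ is reflexive, there is an exact sequence $0\to\Omega_Y^{[1]}\to E_0\to E_1$ with $E_0,E_1$ vector bundles on $Y$. As $Y$ is Cohen--Macaulay, restriction to $Y'$ does not change $H^0$ or $H^1$ of a vector bundle. Serre duality and Serre vanishing therefore give
$$H^0(Y',E_1(-H))=H^1(Y',E_0(-H))=0 .$$
It follows that $H^1(Y',\Omega_Y^{[1]}(-H))=0$. Similarly, $H^1(Y,\cO(-H))=H^2(Y,\cO(-2H))=0$, and so
$$H^1(H',\cO(-H))=H^1(H,\cO(-H))=0 .$$
Together with \eqref{conormal}, these vanishings give an injection
$$H^1(Y',\Omega^{[1]}_Y)\hookrightarrow H^1(H',\Omega^{[1]}_H).$$

The Lefschetz theorem for general hyperplane sections of smooth quasi-projective varieties \cite[Part II, 1.2]{GM} gives $b_2(H_{\rm reg})=b_2(Y_{\rm reg})$, since $\dim H\geq3$. We conclude by induction.
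\end{proof}

Let $X'\subset X$ be the union of $U$ and the orbits of codimension two. It is open, and its complement has codimension at least four. By Lemma \ref{slice}, it has only quotient singularities.

\begin{proposition}\label{bound}
$\dim H^1(X',\Omega_X^{[1]})+\dim H^0(X',\cT^1_X)\leq r(\mu)$.
\end{proposition}
\begin{proof}
By Lemma \ref{hodge} and Theorem \ref{known}(1), the first term is at most the number of $i$ with $m_i>0$.

On $X'$, the sheaf $\cT^1_X$ is supported on the disjoint closed orbits $\Gr_\nu$, where $\nu=\mu-\alpha_i^\vee$ and $m_i\geq2$. By Lemma \ref{slice}(2), near $t^\nu$ it is
$$\cO_{\Gr_\nu}\otimes\C[z]/(z^{m_i-1}),$$
and $T$ acts trivially on the second factor. Filter it by the powers of the ideal of $\Gr_\nu$. The graded pieces are $m_i-1$ line bundles on $\Gr_\nu$. They are $G(O)$-equivariant, and $T$ acts trivially on their fibres at $t^\nu$. The stabilizer of $t^\nu$ is connected with maximal torus $T$, so these line bundles are trivial.

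Finally, $H^0(\Gr_\nu,\cO)=\C$, because the complement of $\Gr_\nu$ in the normal projective variety $X(\nu)$ has codimension at least two. Hence the second term is at most $\sum_{m_i>0}(m_i-1)$. The two bounds add up to $r(\mu)$.
\end{proof}

\section{The Beilinson--Drinfeld family of $X(\um)$}

The material of this section is known; see \cite{BD,Zhu1,Zhu2,DFF}. We include the argument for flatness, since we need it over the base $S_\mu$.

Let $S=S_\mu$. For a $\C$-algebra $B$ and $s=(f_1,\ldots,f_n)\in S(B)$, put $f=f_1\cdots f_n$. Let $B_s$ be the $f$-adic completion of $B[t]$. The Beilinson--Drinfeld Grassmannian $\Gr_S$ is the ind-projective scheme over $S$ obtained by sheafifying
$$s\longmapsto G(B_s[1/f])/G(B_s).$$
It classifies $G$-bundles on $\mathbb A^1_B$ with a trivialization away from $f=0$. The jet group $s\mapsto G(B_s)$ acts on it, and it has the section
$$\sigma(s)=\varpi_1(f_1)\cdots\varpi_n(f_n).$$
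The fibre of $\Gr_S$ at $s\in S(\C)$ is a product of copies of $\Gr$, one for each distinct root $a$ of $f$. For such a root, put
$$\mu(s,a)=\sum_i\operatorname{ord}_a(f_i)\,\varpi_i .$$

Over the open set where $f$ has no multiple root, the varieties $\prod_aX(\mu(s,a))$ form an \'etale locally trivial family. Let $\cX_\mu\subset\Gr_S$ be its closure, with the reduced structure. It contains $\sigma$. It is stable under the jet group, which acts on each stable subscheme of finite type through a smooth group scheme over $S$. If $\mu$ is fundamental, then $\cX_\mu\simeq X(\mu)\times\mathbb A^1$.

For a sequence $\um$, let $\cX_{\um}\to S_{\um}$ be the twisted product of the $\cX_{\mu_j}$. Over $(s_1,\ldots,s_k)$, it classifies chains of modifications
$$\mathcal P_0\dashrightarrow\mathcal P_1\dashrightarrow\cdots\dashrightarrow\mathcal P_k$$
of $G$-bundles on the affine line, with $\mathcal P_0$ trivial. The $j$-th modification takes place along the divisor defined by $s_j$. It is required to lie in $\cX_{\mu_j}$ when $\mathcal P_{j-1}$ is trivialized along the completion of that divisor.

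\begin{lemma}\label{flat}
The morphism $\cX_{\um}\to S_{\um}$ is proper and flat. Its scheme-theoretic fibre at $(s_1,\ldots,s_k)$ is
$$\prod_aX\big(\mu_1(s_1,a),\ldots,\mu_k(s_k,a)\big),$$
where $a$ runs through the distinct roots of the polynomials, and zero coweights are omitted.
\end{lemma}
\begin{proof}
Each step of the twisted product is \'etale locally a product with $\cX_{\mu_j}$. So the lemma holds for $\um$ once it holds for each $\mu_j$. In particular, it holds for sequences of fundamental coweights, and it remains to treat a single $\mu$.

Write $\mu=|\underline\lambda|$, with $\underline\lambda$ a sequence of fundamental coweights. Multiplication of polynomials is a finite faithfully flat map $S'=S_{\underline\lambda}\to S$. Composing modifications gives a proper map
$$\pi:\cX_{\underline\lambda}\longrightarrow\Gr_S\times_SS' .$$
Its source is integral, and scheme-theoretic closure commutes with flat base change. So its scheme-theoretic image is $\cX_\mu\times_SS'$.

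Let $s'\in S'(\C)$ lie over $s$, and put $X_s=\prod_aX(\mu(s,a))$. By Theorem \ref{known}(4), $R(\pi_{s'})_*\cO=\cO_{X_s}$. Since $\cX_{\underline\lambda}$ is flat over $S'$, cohomology and base change show that $\pi_*\cO$ is flat over $S'$, with fibres $\cO_{X_s}$. The map from the structure sheaf of $\cX_\mu\times_SS'$ to $\pi_*\cO$ is injective. It is surjective on each fibre, hence bijective by Nakayama's lemma. So $\cX_\mu\times_SS'$ is flat with the stated fibres, and this descends to $S$.
\end{proof}

Translation of the coordinate $t$ acts on $S_{\um}$, and the action lifts to $\cX_{\um}$. Therefore $S_{\um}\simeq S^0_{\um}\times\mathbb A^1$, and $\cX_{\um}$ is pulled back from its restriction to $S^0_{\um}$.

Let $B$ be a local Artin $\C$-algebra, and let $s\in S_\mu(B)$ reduce to $0$. Then $f$ is a power of $t$ modulo nilpotents, so $B_s=B[[t]]$ and $B_s[1/f]=B((t))$. The pull-back $X_s$ of $\cX_\mu$ is thus a flat, $G(O)$-stable deformation of $X$ inside $\Gr\times\Spec B$. Taking $B=\C[\epsilon]$, we obtain a linear map
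$$\kappa:T_0S_\mu\longrightarrow H^0(X,\cN)^{G(O)} .$$

\section{The $G(O)$-module of global sections of the normal sheaf}

Put $\cT_0=\mathfrak L/\Lambda_0=(\g_K/\g_O)\otimes\cO_X$. The next lemma is a companion of \eqref{seq1}, in which the two lattices change places.

\begin{lemma}\label{dual}
There is a $G(O)$-equivariant exact sequence
$$0\longrightarrow\Omega_X^{[1]}\longrightarrow\cT_0\longrightarrow\cN\longrightarrow\cT^1_X\longrightarrow0 .$$
\end{lemma}
\begin{proof}
The image of $\Lambda_0$ in $\cT=\mathfrak L/\Lambda$ is generated by the vector fields of the action of $G(O)$. So it lies in $T_X$, and it equals $T_X$ over $U$. Hence the composite $\mathfrak L\to\cT\to\cN$ factors through $\cT_0$. The resulting map $\cT_0\to\cN$ has the same image as $\cT\to\cN$, so its cokernel is $\cT^1_X$ by \eqref{seq1}.

Let $\mathcal K$ be its kernel. Over $U$ we have
$$T_U=\Lambda_0/(\Lambda\cap\Lambda_0),\qquad \mathcal K|_U=(\Lambda+\Lambda_0)/\Lambda_0 .$$
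Both are vector bundles, by equivariance. Consider the pairing $\operatorname{Res}_{t=0}(\xi,\eta)\,dt$ on $\mathfrak L$, where $(\ ,\ )$ is the Killing form. It is $G(K)$-invariant, so each of $\Lambda_0$ and $\Lambda$ is its own orthogonal. The orthogonal of $\Lambda\cap\Lambda_0$ is then $\Lambda+\Lambda_0$. So the pairing identifies $\mathcal K|_U$ with $\Omega^1_U$.

For $d$ large, $\mathcal K$ is contained in the direct summand $t^{-d}\Lambda_0/\Lambda_0$ of $\cT_0$, since this is true over $U$. Thus $\mathcal K$ is the kernel of a map from a vector bundle to a torsion free sheaf, and so it is reflexive. As $X$ is normal and $X\setminus U$ has codimension at least two, $\mathcal K=\Omega_X^{[1]}$.
\end{proof}

Let $\tau:\g_K/\g_O\to H^0(X,\cN)$ be the map on global sections induced by $\cT_0\to\cN$. It sends $\xi$ to the translate $(1+\epsilon\xi)X$.

\begin{theorem}\label{normal}
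The map
$$\tau\oplus\kappa:\ \g_K/\g_O\ \oplus\ T_0S_\mu\longrightarrow H^0(X,\cN)$$
is an isomorphism of $G(O)$-modules, where $G(O)$ acts trivially on $T_0S_\mu$.
\end{theorem}
\begin{proof}
Step 1: The map is injective.

The fibre of $\cN$ at $t^\mu$ is $\g_K/(\g_O+\operatorname{Ad}(t^\mu)\g_O)$. Its zero weight space is $\mathfrak h\otimes K/O$.

The kernel of $\tau$ is a $G$-submodule of $\g\otimes K/O$, so it is $\g\otimes M$ for a subspace $M\subset K/O$. Evaluating the sections $\tau(\mathfrak h\otimes M)$ at $t^\mu$ shows that $M=0$.

A vector $v\in T_0S_\mu$ is a tuple $(t^{m_i}+\epsilon p_i)_i$ with $\deg p_i<m_i$. The deformation $X_v$ contains the point
$$\sigma(v)=\Big(1+\epsilon\sum_i t^{-m_i}p_i\,\varpi_i\Big)\,t^\mu .$$
Hence the value of $\kappa(v)$ at $t^\mu$ is the class of $\sum_i\varpi_i\otimes t^{-m_i}p_i$ in $\mathfrak h\otimes K/O$. It is nonzero if $v\neq0$, so $\kappa$ is injective.

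The image of $\kappa$ consists of $G$-invariants, while $\g_K/\g_O$ has no nonzero $G$-invariants. So the two images meet only in $0$.

Step 2: The map is surjective.

Since $\cN$ is torsion free, $H^0(X,\cN)$ injects into $H^0(X',\cN)$. Since $X$ is normal, $H^0(X',\cT_0)=\g_K/\g_O$. Apply Lemma \ref{dual} on $X'$, and then Proposition \ref{bound}. We get
$$\dim\operatorname{coker}\tau\leq\dim H^1(X',\Omega_X^{[1]})+\dim H^0(X',\cT^1_X)\leq r(\mu).$$
As $\dim T_0S_\mu=r(\mu)$, Step 1 finishes the proof.
\end{proof}

\begin{corollary}\label{hilb}
Let $B$ be a local Artin $\C$-algebra. Every flat deformation of $X$ in $\Gr\times\Spec B$ has the form $gX_s$, where $s\in S_\mu(B)$ reduces to $0$ and $g\in G(B((t)))$ reduces to $1$. The point $s$ and the coset $gG(B[[t]])$ are unique.
\end{corollary}
\begin{proof}
The subscheme $gX_s$ depends only on $s$ and the coset of $g$, because $X_s$ is $G(O)$-stable. We use induction on the length of $B$. Let $J\subset B$ be an ideal of length one. A pair $(g,s)$ over $B/J$ lifts to $B$, by formal smoothness. Its lifts, with $g$ taken as a coset, form a torsor under $(\g_K/\g_O\oplus T_0S_\mu)\otimes J$. The flat lifts of the subscheme $gX_s$ form a torsor under $H^0(X,\cN)\otimes J$. The map between these torsors is compatible with $\tau\oplus\kappa$, so it is bijective.
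\end{proof}

\section{Deformation space of $X(\um)$}

Let $b:Y\to\Gr$ be a morphism, and let $F\subset\Gr$ be a $G(O)$-stable closed subscheme. We write $Y\widetilde\times_bF$ for the closed subscheme of $Y\times\Gr$ which is $g\cdot(Y\times F)$ for every local lift $g$ of $b$. The same notation applies over $\C[\epsilon]$.

Write $Z=X(\um)$. A vector $v=(v_1,\ldots,v_k)\in T_0S_{\um}$ gives, by pulling back $\cX_{\um}$, a deformation $Z_v$ over $\C[\epsilon]$. It is the iterated twisted product of the deformations $X(\mu_j)_{v_j}$. Its last projection is an extension $m_v:Z_v\to\Gr$ of $m$.

\begin{proposition}\label{pairs}
Let $Z_\epsilon$ be a deformation of $Z$ over $\C[\epsilon]$, and let $m_\epsilon:Z_\epsilon\to\Gr$ extend $m$. Then $(Z_\epsilon,m_\epsilon)$ is isomorphic, as a deformation of $(Z,m)$, to $(Z_v,(1+\epsilon\xi)m_v)$ for some $v\in T_0S_{\um}$ and $\xi\in\g_K$.
\end{proposition}
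\begin{proof}
We use induction on $k$. For $k=0$, the variety $Z$ is a point, and the assertion says that the tangent space of $\Gr$ at the base point is $\g_K/\g_O$.

Let $k\geq1$. Put $Z'=X(\mu_1,\ldots,\mu_{k-1})$, with last projection $m'$, and put $F=X(\mu_k)$. Then $Z=Z'\widetilde\times_{m'}F$. Let $q:Z\to Z'$ be the projection.

Step 1: The fibration $q$ deforms.

We have $q_*\cO_Z=\cO_{Z'}$ and $R^1q_*\cO_Z=0$. So the sheaf $q_*\cO_{Z_\epsilon}$ defines a flat deformation $Z'_\epsilon$ of $Z'$, together with an extension $q_\epsilon:Z_\epsilon\to Z'_\epsilon$ of $q$. The map
$$(q_\epsilon,m_\epsilon):Z_\epsilon\longrightarrow Z'_\epsilon\times\Gr$$
is a closed immersion, since it is one modulo $\epsilon$. By Proposition \ref{vanish} and Lemma \ref{extend}, $m'$ has an extension $b:Z'_\epsilon\to\Gr$.

Step 2: $Z_\epsilon$ is a twisted product.

Consider the closed subschemes of $Z'_\epsilon\times\Gr$ which are flat over $\C[\epsilon]$ and reduce to $Z$. They form a torsor under $H^0(Z,\cN_Z)$, where $\cN_Z$ is the normal sheaf of $Z$ in $Z'\times\Gr$. Both $Z_\epsilon$ and $Z'_\epsilon\widetilde\times_bF$ belong to this torsor.

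Locally on $Z'$ in the \'etale topology, a lift of $m'$ identifies $Z\subset Z'\times\Gr$ with $Z'\times F\subset Z'\times\Gr$. Hence $q_*\cN_Z$ is the sheaf associated with the $G(O)$-module of global sections of the normal sheaf of $F$. By Theorem \ref{normal},
$$H^0(Z,\cN_Z)=H^0(Z',m'^*T_\Gr)\oplus T_0S_{\mu_k}.$$

Let $(\eta,v_k)$ be an element of this space, and let $b+\eta$ be the extension of $m'$ which differs from $b$ by $\eta$. If $g$ is a local lift of $b$, then $g(1+\epsilon\widetilde\eta)$ is a local lift of $b+\eta$. Here $\widetilde\eta$ is a $\g_K$-valued function representing $\eta$ in the trivialization defined by $g$. By the definitions of $\tau$ and $\kappa$, the element $(\eta,v_k)$ therefore carries $Z'_\epsilon\widetilde\times_bF$ to $Z'_\epsilon\widetilde\times_{b+\eta}F_{v_k}$. Consequently
$$Z_\epsilon=Z'_\epsilon\widetilde\times_{b+\eta}F_{v_k}$$
for suitable $\eta$ and $v_k$.

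Step 3: By induction, $(Z'_\epsilon,b+\eta)$ is isomorphic to $(Z'_{v'},(1+\epsilon\xi)m'_{v'})$ for some $v'$ and $\xi$. The proposition follows with $v=(v',v_k)$ and the same $\xi$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\um=(\mu_1,\ldots,\mu_k)$, $k\geq 1$, be a sequence of nonzero dominant coweights of $G$.
\begin{enumerate}
\item The restriction of $\cX_{\um}$ to the germ $(S^0_{\um},0)$ is a semiuniversal deformation of $X(\um)$.
\item The deformations of $X(\um)$ are unobstructed, and $\dim T^1(X(\um))=r(\um)-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{vanish} and Lemma \ref{extend}, $m$ extends to every first order deformation of $Z=X(\um)$. By Proposition \ref{pairs}, the Kodaira--Spencer map $T_0S_{\um}\to T^1(Z)$ is onto. The family is pulled back from $S^0_{\um}$, so $T_0S^0_{\um}\to T^1(Z)$ is onto as well.

Let $\psi:(S^0_{\um},0)\to\Def(Z)$ be a classifying map. Embed $\Def(Z)$ as a closed subgerm of its tangent space. The composite of $\psi$ with this embedding is a submersion, so every equation of $\Def(Z)$ is zero. Thus $\Def(Z)$ is smooth and $\psi$ is a submersion. The fibres of $\cX_{\um}$ over $\psi^{-1}(0)$ are isomorphic to $Z$. It therefore suffices to show that no fibre over a point $s\neq0$ of $S^0_{\um}$ is isomorphic to $Z$.

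At such a point the roots have sum zero and are not all zero, so there are at least two distinct roots. By Lemma \ref{flat}, the fibre is a product $Y_1\times Y_2$ of projective varieties of positive dimension, with $H^1(Y_i,\cO)=0$.

Suppose that $Z\simeq Y_1\times Y_2$, and let $L$ be an ample line bundle on $X(|\um|)$. Then $m^*L=L_1\boxtimes L_2$, where $L_1$ and $L_2$ are semiample and big. Taking $\operatorname{Proj}$ of the section ring, we find that $X(|\um|)$ is a product of two projective varieties of positive dimension. This contradicts $b_2(X(|\um|))=1$.

Hence $\psi$ is an isomorphism, which proves (1) and (2).
\end{proof}

\begin{corollary}\label{cor1}
Let $\mu=\sum m_i\varpi_i$ be a nonzero dominant coweight.
\begin{enumerate}
\item In every proper flat family having $X(\mu)$ as a fibre, each nearby fibre is isomorphic to a product $X(\nu_1)\times\cdots\times X(\nu_l)$, with the $\nu_a$ dominant and $\sum\nu_a=\mu$. All these products occur as small deformations of $X(\mu)$.
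\item $X(\mu)$ is rigid if and only if $\mu$ is fundamental.
\item $X(\mu)$ is smoothable if and only if $\varpi_i$ is minuscule whenever $m_i>0$. In that case every smooth nearby fibre is isomorphic to the flag variety $\prod_iX(\varpi_i)^{m_i}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (1) and (2) follow from Theorem \ref{main} and Lemma \ref{flat}. By Lemma \ref{slice}(1), a variety $X(\nu)$ with $\nu\neq0$ is smooth only if it is a single orbit, that is, only if $\nu$ is a minuscule fundamental coweight. So (3) follows from (1).
\end{proof}

\begin{corollary}\label{cor2}
Let $\um$ be a sequence of fundamental coweights with sum $\mu=\sum m_i\varpi_i$. Then $m:X(\um)\to X(\mu)$ extends to a morphism of semiuniversal families. The induced map $\Def(X(\um))\to\Def(X(\mu))$ is the quotient by the reflection group $\prod_i\mathfrak S_{m_i}$.
\end{corollary}
\begin{proof}
The morphism is the map $\pi$ in the proof of Lemma \ref{flat}. On the bases, it sends the ordered roots to the polynomials $f_i$.
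\end{proof}

{\bf Example:} Let $G=PGL_2$, with fundamental coweight $\varpi$. The variety $X(\varpi,\ldots,\varpi)$, with $k$ entries, is the BSDH variety of a reduced word of length $k$ in the affine Weyl group of type $A_1$. Its deformation space is smooth of dimension $k-1$. It is an $\mathfrak S_k$-cover of the deformation space of $X(k\varpi)$, and the general fibre of both families is $(\mathbb P^1)^k$. For $k=2$ we recover the deformations of the Hirzebruch surface $\mathbb F_2$ and of the quadric cone.

{\bf Example:} For $G=PGL_{n+1}$, all fundamental coweights are minuscule. So every $X(\mu)$ is smoothable, and its only smoothing is a product of Grassmannians. In types $G_2$, $F_4$ and $E_8$, no $X(\mu)$ with $\mu\neq0$ is smoothable.

{\bf Remark:} Our results concern $G(O)$-stable Schubert varieties in characteristic zero. We prove nothing about general Iwahori orbit closures, whose open orbit has a boundary of codimension one. Nor do we treat twisted loop groups, for which the proof of Lemma \ref{dual} does not apply. Characteristic zero is used in an essential way in Lemmas \ref{GL} and \ref{hodge}.

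\end{document}
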